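\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bl}{\operatorname{BL}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf d}
\newcommand{\tup}{\mathbf p}
\newcommand{\Id}{\mathbf I}
\newcommand{\capa}{\mathbf D}
\newcommand{\G}{\mathcal G}
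\newcommand{\ar}{\mathcal A}

\begin{document}
\title{A short proof of the structure theorem for the capacity of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chindris and Derksen related the capacity of a real representation of a bipartite quiver to its stability. They characterised positive capacity and the existence of gaussian extremisers, and obtained a character formula and a factorization formula. Their proof relies on invariant theory over $\RR$ and $\CC$ and on the theory of operator scaling. We prove all of these results from the definitions, using only matrix factorizations, compactness, and convexity in one variable. The main tool is an explicit function on the base change group whose infimum is the logarithm of the capacity. The same argument shows that gaussian extremisers are unique up to scaling exactly when the representation is stable, with no assumption on its endomorphisms. It also applies to real weights.
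\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Given linear maps $V_j:\RR^d\to\RR^{d_j}$ and exponents $p_j>0$ with $\sum_j p_jd_j=d$, the Brascamp-Lieb (BL) constant is the least $C\in[0,\infty]$ such that
$$
\int_{\RR^d}\prod_{j=1}^m (f_j\circ V_j)^{p_j}\leq C\prod_{j=1}^m\Big(\int_{\RR^{d_j}}f_j\Big)^{p_j}
$$
for all integrable $f_j\geq 0$. Lieb \cite{Lie} showed that it suffices to test gaussians. Bennett, Carbery, Christ, and Tao \cite{BCCT} determined when the constant is finite and when gaussians attain it. The maps $V_j$ form a representation of a quiver with one source and $m$ sinks, and the answers are stability conditions on this representation.

Chindris and Derksen \cite{CD22} extended this theory to all bipartite quivers, with the capacity in the role of the BL constant. From operator scaling \cite{GGOW18,GGOW20}, their proof takes a rank criterion for positive capacity, the continuity of capacity, and the capacity of doubly stochastic operators. From invariant theory, it takes King's theorem over $\CC$ \cite{Kin}, the Kempf-Ness theorem over $\RR$, and the comparison of closed orbits and of polystability over the two fields. Some steps have since been made elementary \cite{BGT,CD26}, but the link between polystability and extremisers is still drawn from invariant theory in \cite{CD26}.

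In this paper, we give a direct proof that needs none of these inputs.

\subsection{Our results}
Let $Q$ be a bipartite quiver with vertex set $Q_0=\{v_1,\dots,v_n,w_1,\dots,w_m\}$ and arrow set $Q_1$. Every arrow $a:ta\to ha$ goes from some $v_i$ to some $w_j$, and $\ar_{ij}$ is the set of arrows from $v_i$ to $w_j$. Fix a weight $\sigma\in\ZZ^{Q_0}$ with
$$
s_i:=\sigma(v_i)>0,\qquad p_j:=-\sigma(w_j)>0,
$$
and a non-zero dimension vector $\dd$ with $\sigma\cdot\dd=0$. Put $N=\sum_i s_i\dd(v_i)=\sum_j p_j\dd(w_j)$.

The group $\GL(\dd)=\prod_x\GL(\dd(x),\RR)$ acts on $\rep(Q,\dd)=\prod_a\RR^{\dd(ha)\times\dd(ta)}$ by $(A\cdot V)(a)=A(ha)V(a)A(ta)^{-1}$, and its orbits are the isomorphism classes. We write $\chi_\sigma(A)=\prod_x\det A(x)^{\sigma(x)}$ and $\GL(\dd)_\sigma=\ker\chi_\sigma$. Closures are taken in the Euclidean topology.

A non-zero representation $V$ with $\sigma\cdot\ddim V=0$ is \emph{$\sigma$-semi-stable} if $\sigma\cdot\ddim V'\leq0$ for every subrepresentation $V'$. It is \emph{$\sigma$-stable} if this inequality is strict whenever $0\neq V'\neq V$. Direct sums of $\sigma$-stable representations are called \emph{$\sigma$-polystable}. Set
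$$
R_{v_i}(V)=\sum_{j}p_j\sum_{a\in\ar_{ij}}V(a)^TV(a),\qquad
R_{w_j}(V)=\sum_{i}s_i\sum_{a\in\ar_{ij}}V(a)V(a)^T .
$$
We call $V$ \emph{geometric} if $R_x(V)=\Id$ at every vertex $x$, and we put
$$
\G_\sigma(V)=\{A\in\GL(\dd)\mid A\cdot V\text{ is geometric}\}.
$$
The capacity $\capa(V)=\capa_Q(V,\sigma)$ and its gaussian extremisers are defined in Section \ref{sec:potential}. The following are Theorems 1 and 2 of \cite{CD22}, with the last part strengthened.

\begin{theorem}\label{thm:pos}
A representation $V\in\rep(Q,\dd)$ has $\capa(V)>0$ if and only if it is $\sigma$-semi-stable.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $V\in\rep(Q,\dd)$.
\begin{enumerate}
\item (\textbf{Geometric scalings}) The set $\G_\sigma(V)$ is non-empty if and only if $V$ is $\sigma$-polystable.
\smallskip
\item (\textbf{Character formula}) If $V$ is $\sigma$-semi-stable, then $\overline{\GL(\dd)_\sigma V}$ contains a $\sigma$-polystable representation. Every $\sigma$-polystable $\widetilde V$ in this closure satisfies
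$$
\capa(V)=\capa(\widetilde V)=\chi_\sigma(A)^2\quad\text{for all }A\in\G_\sigma(\widetilde V).
$$
\item (\textbf{Factorization}) Suppose that $V_1\in\rep(Q,\dd_1)$, $V_2\in\rep(Q,\dd_2)$, and
\begin{equation}\label{eq:block}
V(a)=\begin{pmatrix}V_1(a)&X(a)\\0&V_2(a)\end{pmatrix}\quad\text{for all }a\in Q_1 .
\end{equation}
If $\sigma\cdot\dd_1=0$, then $\capa(V)=\capa(V_1)\,\capa(V_2)$.
\smallskip
\item (\textbf{Existence of extremisers}) Suppose $\capa(V)>0$. The gaussian extremisers of $V$ are exactly the tuples $(A(w_j)^TA(w_j))_{j=1}^m$ with $A\in\G_\sigma(V)$. They exist if and only if $V$ is $\sigma$-polystable.
\smallskip
\item (\textbf{Uniqueness of extremisers}) Suppose $\capa(V)>0$. Then $V$ has exactly one gaussian extremiser up to scaling if and only if it is $\sigma$-stable.
\end{enumerate}
\end{theorem}

In \cite{CD22,CD23}, the ``if'' direction of (5) carries the additional hypothesis $\End_Q(V)=\RR$.

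The proof writes $\log\capa(V)$ as the infimum of a function $F_V$ on $\GL(\dd)$, and then uses one matrix factorization for each task. The singular value decomposition gives continuity, and the QR decomposition gives (3). The polar decomposition reduces the remaining analysis to an explicit convex function of one variable. This function identifies $\G_\sigma(V)$ with the set of minimisers of $F_V$, and shows that stable representations have an essentially unique minimiser. Two inductions on the dimension finish the proof. Theorem \ref{thm:pos}, which is an input in \cite{CD22}, is here a by-product.

The individual ideas have precedents, and our contribution is the short route through them. The function $F_V$ is a rescaled form of the Kempf-Ness function for King's equations, as used in \cite{HKKP}. Convexity along rays is due to Kempf and Ness \cite{KN}, and detecting properness on rays is standard in that theory (see \cite{GRS}). The computation with eigenspace filtrations is King's \cite{Kin}; see \cite{Bal} for real weights. Treating stable objects first is the strategy of \cite{BCCT}, and of \cite{Ben} over non-Archimedean fields. Uniqueness for stable data is known for classical BL data \cite{BCCT} and for complex positive operators \cite{Gur}. Triangular scalings are used in \cite{Fra}, and the degeneration $\lambda(\tau)$ below is the one in \cite{CD22}. Our proof of continuity adapts that of \cite{BBCF,BGT}, but compares matrix entries instead of coefficients in an expansion of a determinant. Another elementary proof of King's semi-stability criterion, using linear programming duality, is in \cite[Appendix A]{IOS}. No result of these papers is used below.

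\section{Brascamp-Lieb operators and a potential for the capacity}\label{sec:potential}

Throughout, $\log0=-\infty$ and empty determinants equal $1$. We write $\Or(\dd)$ for the tuples of orthogonal matrices in $\GL(\dd)$, and $\Sym(\dd)$ for the tuples of symmetric matrices of the same sizes. Products, transposes, and factorizations of tuples are taken vertex by vertex. A tuple is \emph{scalar} if it equals $\mu\Id$ with the same $\mu$ at all vertices.

We first recall the definitions from \cite{CD22}. Decompose $\RR^N$ in two ways, as $\bigoplus_i(\RR^{\dd(v_i)})^{\oplus s_i}$ and as $\bigoplus_j(\RR^{\dd(w_j)})^{\oplus p_j}$. An arrow $a\in\ar_{ij}$, a copy of $\RR^{\dd(v_i)}$, and a copy of $\RR^{\dd(w_j)}$ determine an $N\times N$ matrix $L$, which is $V(a)$ between these two copies and zero elsewhere. The \emph{BL operator} is $T_V(P)=\sum_LL^TPL$, summed over all such choices. The \emph{capacity} is
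$$
\capa(V)=\inf\{\det T_V(P)\mid P\succ0,\ \det P=1\}=\inf_{P\succ0}\frac{\det T_V(P)}{\det P}.
$$
For a tuple $Y=(Y_j)$ of positive definite matrices of sizes $\dd(w_j)$, put
$$
M_i(Y)=\sum_jp_j\sum_{a\in\ar_{ij}}V(a)^TY_jV(a),\qquad
\capa(V;Y)=\frac{\prod_i\det M_i(Y)^{s_i}}{\prod_j(\det Y_j)^{p_j}}.
$$
We call $Y$ a \emph{gaussian extremiser} if $\capa(V;Y)=\capa(V)>0$.

\begin{definition}
Let $\|V\|^2=\sum_{i,j}s_ip_j\sum_{a\in\ar_{ij}}\tr(V(a)^TV(a))$. The \emph{potential} of $V$ is
$$
F_V(A)=\|A\cdot V\|^2-N+\log\chi_\sigma(A)^2,\qquad A\in\GL(\dd).
$$
\end{definition}

\begin{lemma}\label{lem:var}
We have $\capa(V)=\inf_Y\capa(V;Y)=\inf_Ae^{F_V(A)}$. The gaussian extremisers of $V$ are exactly the tuples $(A(w_j)^TA(w_j))_j$ where $A$ minimises $F_V$.
\end{lemma}

\begin{proof}
For $k\times k$ matrices $M\succeq0$ and $Z\succ0$, applying $\log u\leq u-1$ to the eigenvalues of $Z^{-1}M$ gives
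\begin{equation}\label{eq:logdet}
\log\det M\leq\tr(Z^{-1}M)-k+\log\det Z .
\end{equation}
The left side is the infimum of the right side over $Z$. Indeed, take $Z=M$ if $M$ is invertible, and $Z=M+\varepsilon\Id$ with $\varepsilon\to0$ otherwise.

Given $P\succ0$, let $Y_j$ be the mean of the $p_j$ diagonal blocks of $P$ belonging to $w_j$. Let $\widehat Y$ be block diagonal with $p_j$ copies of each $Y_j$. Then $T_V(P)=T_V(\widehat Y)$ is block diagonal with $s_i$ copies of each $M_i(Y)$. Since $\tr(\widehat Y^{-1}P)=N$, inequality \eqref{eq:logdet} gives $\det P\leq\det\widehat Y$. So $\det T_V(P)/\det P\geq\capa(V;Y)$, with equality for $P=\widehat Y$. This proves the first formula.

As $A$ varies, $Z_i=A(v_i)^TA(v_i)$ and $Y_j=A(w_j)^TA(w_j)$ range independently over the positive definite matrices, and
$$
F_V(A)=\sum_is_i\Big(\tr(Z_i^{-1}M_i(Y))-\dd(v_i)+\log\det Z_i\Big)-\sum_jp_j\log\det Y_j .
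$$
By \eqref{eq:logdet}, the infimum over the $Z_i$ is $\log\capa(V;Y)$, and it is attained when $\capa(V;Y)>0$. The remaining claims follow.
\end{proof}

Directly from the definition, for $A,B\in\GL(\dd)$, $K\in\Or(\dd)$, and $c>0$,
\begin{equation}\label{eq:cocycle}
F_V(cKA)=F_V(A),\qquad F_V(BA)=F_{A\cdot V}(B)+\log\chi_\sigma(A)^2 .
\end{equation}
Thus $A$ minimises $F_V$ if and only if $\Id$ minimises $F_{A\cdot V}$, and
\begin{equation}\label{eq:transform}
\capa(V)=\chi_\sigma(A)^2\,\capa(A\cdot V).
\end{equation}

\section{Continuity and factorization of the capacity}

\begin{lemma}\label{lem:cont}
The capacity is continuous on $\rep(Q,\dd)$. In particular, it is constant on $\overline{\GL(\dd)_\sigma V}$.
\end{lemma}

\begin{proof}
An infimum of continuous functions is upper semi-continuous. It therefore suffices to show that $V_k\to V$ and $\capa(V_k)\to c$ imply $c\geq\capa(V)$.

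Choose $A_k$ with $\exp F_{V_k}(A_k)\to c$. By the singular value decomposition and \eqref{eq:cocycle}, we may take $A_k=\Lambda_kK_k$ with $\Lambda_k$ diagonal and $K_k\in\Or(\dd)$. Passing to a subsequence, $K_k\to K$, and so $K_k\cdot V_k\to K\cdot V$. Fix $0<\theta<1$. For large $k$, each matrix entry of $K_k\cdot V_k$ is at least as large in absolute value as the corresponding entry of $K\cdot(\theta V)$. The action of $\Lambda_k$ only rescales entries, so
$$
\exp F_{V_k}(\Lambda_kK_k)\geq\exp F_{\theta V}(\Lambda_kK)\geq\capa(\theta V)=\theta^{2N}\capa(V).
$$
Let $k\to\infty$ and then $\theta\to1$. The last assertion follows from \eqref{eq:transform}.
\end{proof}

Any subrepresentation of $V$ becomes the block $V_1$ of \eqref{eq:block} after a base change in $\Or(\dd)$. Such a base change preserves the capacity and the property of being geometric. For $V$ as in \eqref{eq:block} and $\tau>0$, the element $\lambda(\tau)=\tau\Id_{\dd_1}\oplus\Id_{\dd_2}$ replaces $X$ by $\tau X$ and fixes the other blocks. Hence
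\begin{equation}\label{eq:shrink}
F_V(\lambda(\tau))=F_V(\Id)-(1-\tau^2)\|X\|^2+2(\sigma\cdot\dd_1)\log\tau ,
\end{equation}
where $\|X\|$ is defined by the same formula as $\|V\|$.

\begin{lemma}\label{lem:block}
\begin{enumerate}[(a)]
\item If $\capa(V)>0$, then $V$ is $\sigma$-semi-stable.
\item If $V$ is as in \eqref{eq:block} and $\sigma\cdot\dd_1=0$, then $\capa(V)=\capa(V_1)\,\capa(V_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subrepresentation with $\sigma\cdot\dd_1>0$ would make \eqref{eq:shrink} tend to $-\infty$ as $\tau\to0$.

(b) By the QR decomposition and \eqref{eq:cocycle}, it is enough to minimise $F_V$ over block upper triangular $A$. If $A$ has diagonal blocks $A_1,A_2$, then $A\cdot V$ is block upper triangular with diagonal blocks $A_1\cdot V_1$ and $A_2\cdot V_2$. Writing $X'$ for its corner block, we get
$$
F_V(A)=F_{V_1}(A_1)+F_{V_2}(A_2)+\|X'\|^2 .
$$
Replacing $A$ by $\lambda(\tau)A$ multiplies the last term by $\tau^2$ and leaves the other two unchanged. So $\inf F_V=\inf F_{V_1}+\inf F_{V_2}$, also when one side is $-\infty$.
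\end{proof}

\section{Geometric quiver data}

By the polar decomposition, every element of $\GL(\dd)$ has the form $Ke^H$ with $K\in\Or(\dd)$ and $H\in\Sym(\dd)$, and $F_V(Ke^H)=F_V(e^H)$. We therefore study the functions
$$
f_H(\tau)=F_V(e^{\tau H}),\qquad\tau\in\RR .
$$
Let $\mu_1<\dots<\mu_r$ be the distinct numbers that occur as an eigenvalue of some $H(x)$. Let $P_k(x)$ be the orthogonal projection onto $\ker(H(x)-\mu_k\Id)$, and put $V_{kl}(a)=P_k(ha)V(a)P_l(ta)$. Then $e^{\tau H}\cdot V=\sum_{k,l}e^{\tau(\mu_k-\mu_l)}V_{kl}$ is an orthogonal sum, so
\begin{equation}\label{eq:ray}
f_H(\tau)=\sum_{k,l}\|V_{kl}\|^2e^{2\tau(\mu_k-\mu_l)}-N+2\tau\sum_x\sigma(x)\tr H(x).
\end{equation}
In particular, $f_H$ is convex and real analytic.

\subsection{Minimisers of the potential}

\begin{prop}\label{prop:min}
The set of minimisers of $F_V$ is $\G_\sigma(V)$. For $A\in\G_\sigma(V)$, we have $\capa(V)=\chi_\sigma(A)^2$.
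\end{prop}

\begin{proof}
By convexity, $\Id$ minimises $F_V$ if and only if $f_H'(0)=0$ for all $H\in\Sym(\dd)$. Differentiating the definition of $F_V$ gives
$$
f_H'(0)=2\sum_x\sigma(x)\tr\big(H(x)(\Id-R_x(V))\big).
$$
The $R_x(V)$ are symmetric, so this vanishes for all $H$ exactly when $V$ is geometric. In that case $\|V\|^2=\sum_is_i\tr R_{v_i}(V)=N$, so $\capa(V)=e^{F_V(\Id)}=1$. Now apply this to $A\cdot V$ and use \eqref{eq:cocycle} and \eqref{eq:transform}.
\end{proof}

\begin{prop}\label{prop:stable}
If $V$ is $\sigma$-stable, then $F_V$ has a minimiser. Any two minimisers $A,B$ satisfy $B^TB=cA^TA$ for some $c>0$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:growth}
\lim_{\tau\to+\infty}f_H(\tau)=+\infty\quad\text{for every non-scalar }H\in\Sym(\dd).
\end{equation}
This is clear from \eqref{eq:ray} if $V_{kl}\neq0$ for some $k>l$. Otherwise, for each $l<r$, the image of $P_1+\dots+P_l$ is a subrepresentation $E_l$ with $0\neq E_l\neq V$. We have $r\geq2$ and $H=\mu_r\Id-\sum_{l<r}(\mu_{l+1}-\mu_l)(P_1+\dots+P_l)$. Since $\sigma\cdot\dd=0$, stability gives
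$$
\sum_x\sigma(x)\tr H(x)=-\sum_{l<r}(\mu_{l+1}-\mu_l)\,\sigma\cdot\ddim E_l>0 .
$$
So the linear term in \eqref{eq:ray} tends to $+\infty$, and \eqref{eq:growth} follows.

\emph{Existence.} Adding a scalar to $H$ does not change $F_V(e^H)$. It therefore suffices to minimise $F_V(e^H)$ over the closed set
$$
S=\Big\{H\in\Sym(\dd)\ \Big|\ \sum_x\tr H(x)=0,\ F_V(e^H)\leq F_V(\Id)\Big\},
$$
and we show that $S$ is bounded. By convexity of $f_H$, if $H\in S$ then $\tau H\in S$ for $0\leq\tau\leq1$. Suppose that $H_k\in S$ and $|H_k|\to\infty$ in some norm. Pass to a subsequence with $H_k/|H_k|\to H$. For each $\tau\geq0$ we have $\tau H_k/|H_k|\in S$ for large $k$, so $\tau H\in S$. But $H$ is non-zero with total trace zero, hence non-scalar. This contradicts \eqref{eq:growth}.

\emph{Uniqueness.} Replacing $V$ by $A\cdot V$ and $B$ by $BA^{-1}$, we may assume that $A=\Id$. Write $B=Ke^H$. The convex function $f_H$ is minimal at $0$ and at $1$, so it is constant on $[0,1]$. Being analytic, it is constant on $\RR$. By \eqref{eq:growth}, $H$ is scalar, and so is $B^TB=e^{2H}$.
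\end{proof}

\subsection{Polystable representations and degenerations}
Both proofs in this subsection use induction on $\sum_x\dd(x)$.

\begin{prop}\label{prop:poly}
We have $\G_\sigma(V)\neq\emptyset$ if and only if $V$ is $\sigma$-polystable.
\end{prop}

\begin{proof}
By Propositions \ref{prop:min} and \ref{prop:stable}, each stable representation is isomorphic to a geometric one. A block diagonal representation is geometric if and only if its blocks are. This proves the ``if'' direction.

Conversely, we may assume that $V$ is geometric. Then $\capa(V)=1$, so $V$ is semi-stable by Lemma \ref{lem:block}(a). If $V$ is not stable, an orthogonal base change puts it in the form \eqref{eq:block} with $\dd_1,\dd_2\neq0$ and $\sigma\cdot\dd_1=0$. Since $\Id$ minimises $F_V$, formula \eqref{eq:shrink} forces $X=0$. So $V=V_1\oplus V_2$ with both summands geometric, and they are polystable by induction.
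\end{proof}

\begin{prop}\label{prop:degen}
If $V$ is $\sigma$-semi-stable, then $\overline{\GL(\dd)_\sigma V}$ contains a $\sigma$-polystable representation.
\end{prop}

\begin{proof}
There is nothing to prove if $V$ is stable. Otherwise, since $\GL(\dd)_\sigma$ is normal in $\GL(\dd)$, we may change bases and assume \eqref{eq:block} with $\dd_1,\dd_2\neq0$ and $\sigma\cdot\dd_1=0$. Both $V_1$ and $V_2$ are semi-stable. Indeed, a subrepresentation of $V_1$ is one of $V$, and a subrepresentation of $V_2=V/V_1$ has the same weight as its preimage in $V$. By induction, there are polystable $\widetilde V_k\in\overline{\GL(\dd_k)_\sigma V_k}$ for $k=1,2$.

The set $\overline{\GL(\dd)_\sigma V}$ is closed and $\GL(\dd)_\sigma$-invariant. It contains $V_1\oplus V_2=\lim_{\tau\to0}\lambda(\tau)\cdot V$, because $\chi_\sigma(\lambda(\tau))=1$. It then contains $\widetilde V_1\oplus\widetilde V_2$, because $\GL(\dd_1)_\sigma\times\GL(\dd_2)_\sigma\subseteq\GL(\dd)_\sigma$.
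\end{proof}

\subsection{Proof of Theorems \ref{thm:pos} and \ref{thm:main}}
Part (1) of Theorem \ref{thm:main} is Proposition \ref{prop:poly}, and part (3) is Lemma \ref{lem:block}(b). In part (2), existence is Proposition \ref{prop:degen}, and the two equalities are Lemma \ref{lem:cont} and Proposition \ref{prop:min}. By (1) and (2), the capacity of a semi-stable representation has the form $\chi_\sigma(A)^2>0$. Together with Lemma \ref{lem:block}(a), this proves Theorem \ref{thm:pos}. Part (4) follows from Lemma \ref{lem:var}, Proposition \ref{prop:min}, and (1).

It remains to prove (5). If $V$ is stable, apply Lemma \ref{lem:var} and Proposition \ref{prop:stable}. Suppose instead that $V$ has an extremiser but is not stable. By (4) and (1), there is an $A$ with $A\cdot V=W_1\oplus W_2$, where $W_1$ and $W_2$ are non-zero and geometric. The element $\lambda(2)$ fixes $W_1\oplus W_2$, so both $A$ and $\lambda(2)A$ lie in $\G_\sigma(V)$. The corresponding extremisers are the components of $A^TA$ and of $A^T\lambda(4)A$ at the sinks. Each $W_k$ is non-zero at some sink, since $\sigma\cdot\ddim W_k=0$. Hence these two extremisers are not proportional. \qed

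\begin{remark}
Part (5) covers representations excluded in \cite{CD22}. Take two arrows $v_1\to w_1$, $\sigma=(1,-1)$, and $V=(\Id_2,J)$, where $J$ is the rotation of $\RR^2$ by a right angle. As $J$ has no real eigenvector, $V$ is stable, while $\End_Q(V)\cong\CC$. Here $\capa(V;Y)=(\tr Y)^2/\det Y$, which is minimal exactly when $Y$ is scalar.
\end{remark}

\section{Structural results for real weights and Brascamp-Lieb constants}

Integrality of $\sigma$ was needed only to define $T_V$ and $\chi_\sigma$. For real $s_i,p_j>0$ with $\sigma\cdot\dd=0$, define instead
$$
\capa(V)=\inf_Y\capa(V;Y),\qquad\chi_\sigma(A)=\prod_x|\det A(x)|^{\sigma(x)} .
$$
The first formula of Lemma \ref{lem:var} is now a definition, and every other step above is unchanged. We obtain the following.

\begin{theorem}
With these definitions, Theorems \ref{thm:pos} and \ref{thm:main} hold for real weights.
\end{theorem}

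When all $s_i=1$, the quiver BL constant of \cite{CD22} with exponents $\tup=(p_j)$ is $\bl_Q(V,\tup)=\capa(V)^{-1/2}$. So, for arbitrary positive real exponents with $\sum_i\dd(v_i)=\sum_jp_j\dd(w_j)$, this constant is finite exactly for semi-stable $V$. It is then attained exactly for polystable $V$, and attained uniquely up to scaling exactly for stable $V$. It factorizes as in Theorem \ref{thm:main}(3), and it equals $\chi_\sigma(A)^{-1}$ for $A$ as in Theorem \ref{thm:main}(2). For classical BL data, the statements on finiteness, factorization, and extremisers are those of \cite{BCCT}.

\end{document}
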